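\documentclass[journal,onecolumn,a4paper]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rnd}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{Rate Region of the Vector Gaussian CEO Problem: Limits of Berger--Tung Coding and a Constant-Gap Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Wang state that Gaussian Berger--Tung coding attains the rate region of the vector Gaussian CEO problem under the trace distortion constraint. We show that this statement is false, as is its extension to covariance constraints, and we determine the noise covariances for which the Berger--Tung formula is valid for all sources and constraints. For the sum rate they are exactly the mutually proportional ones; for all others the formula can be off by an unbounded amount. For the whole region there are none, once the dimension $m$ and the number of terminals are at least two. We then characterize the rate region, under trace and covariance constraints, up to a gap that depends neither on the source covariance nor on the distortion. For two terminals the gap is less than $8m$ nats per encoder, whatever the noise. For three terminals we show that the growth rate of the minimum sum rate can depend on whether a parameter is rational.
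\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} the CEO problem of Berger, Zhang and Viswanathan \cite{CEO}, several encoders separately describe noisy copies of a source to one decoder. For a scalar Gaussian source, Oohama \cite{Oohama} and Prabhakaran, Tse and Ramchandran \cite{PTR} proved that the Berger--Tung scheme with Gaussian test channels is optimal. For a vector source, Tavildar and Viswanath \cite{TV} gave a sum-rate bound that is tight under certain conditions. Wang and Chen \cite{WC13,WC14} and Ekrem and Ulukus \cite{EU} gave outer bounds on the whole region, and settled the high-resolution regime and the parallel model, respectively. Logarithmic loss and the determinant constraint were treated by Ugur, Aguerri and Zaidi \cite{UAZ}. Xu and Wang \cite[Theorem~1]{XW} state that the Gaussian scheme is optimal for every source and all noise covariances under the trace constraint, and they leave the covariance constraint open.

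A separate line of work concerns the reconstruction of one linear function of two scalar Gaussian sources. Krithivasan and Pradhan \cite{KP}, building on K\"orner and Marton \cite{KM}, found that lattice codes can beat the Gaussian scheme there. Constant-gap results for such scalar problems are due to Wagner \cite{Wagner}, Maddah-Ali and Tse \cite{MT}, and Yang and Xiong \cite{YX}.

The two lines are in conflict. A change of coordinates turns any weighted trace into the plain trace, and a nearly singular weight asks for a single linear function. The theorem of \cite{XW} therefore has to be replaced, and we do so in three steps. First, we find exactly which noise covariances make the Berger--Tung formula correct for all sources and constraints. Besides the mechanism of \cite{KP}, this needs a second one, a loss of convexity that occurs even with identical noises. Second, we give a formula that is correct up to a constant gap. The outer bounds cited above are matched with Gaussian schemes, which cannot give such a result. Third, we exhibit an arithmetic obstruction to making the gap independent of the noise for three terminals. It is a source coding counterpart of the discontinuity found by Etkin and Ordentlich \cite{EO} in interference channels. A finite-field version of our three-terminal configuration, with sum rate $3/2$ for a generic coefficient, appears in recent work of Sun \cite{Sun}.

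Section II formulates the problem and states the results, and Section III collects the tools. Section IV studies the Berger--Tung formula and proves the negative statements. Sections V and VI contain the converse and achievability arguments. Section VII lists what remains open.

\section{Problem Statement and the Main Results}

Let $X\sim\mathcal N(0,K)$ in $\mathbb R^m$ and $Y_i=X+N_i$ for $i=1,\dots,L$, where $N_i\sim\mathcal N(0,\Sigma_i)$, the vectors $X,N_1,\dots,N_L$ are independent, and $K,\Sigma_i\succ0$. Logarithms are natural. We write
\[
S_i=\Sigma_i^{-1},\qquad S=\sum_i S_i,\qquad \Omega=(K^{-1}+S)^{-1}.
\]
Encoder $i$ observes $n$ i.i.d.\ samples $Y_i^n$ and sends a message $M_i$ with at most $e^{nR_i}$ values. Put $M=(M_1,\dots,M_L)$. We may assume that the decoder outputs $\hat X(t)=\E[X(t)|M]$. The error matrix
\[
D_n=\frac1n\sum_{t=1}^n\E\big[(X(t)-\hat X(t))(X(t)-\hat X(t))^T\big]
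\]
then satisfies $\Omega\prec D_n\preceq K$. We consider the \emph{covariance constraint} $D_n\preceq D$, with $D\succ\Omega$, and the \emph{weighted trace constraint} $\tr(WD_n)\le d$, with $W\succ0$ and $d>\tr(W\Omega)$. The closures of the sets of achievable rate tuples are $\mathcal R(D)$ and $\mathcal R(W,d)$. For $\mu_1\ge\dots\ge\mu_L>0$, let $R_\mu$ be the infimum of $\sum_i\mu_iR_i$ over the region in question.

A Gaussian Berger--Tung scheme is specified by matrices $0\preceq B_i\prec S_i$. With $C_i=(K^{-1}+\sum_{j\ge i}B_j)^{-1}$ and $C_{L+1}=K$, it has error matrix $C_1$ and rates
\begin{equation}\label{eq:rho}
\rho_i=\frac12\log\frac{|C_{i+1}|}{|C_i|}+\frac12\log\frac{|S_i|}{|S_i-B_i|}.
\end{equation}
If $U_i$ is the output of the $i$th Gaussian test channel, then $\rho_i=I(Y_i;U_i|U_{i+1},\dots,U_L)$. Let $R^{BT}_\mu$ be the minimum of $\sum_i\mu_i\rho_i$ over the schemes for which $C_1$ meets the constraint. It is standard that $R_\mu\le R_\mu^{BT}$; see \cite{EU}. Theorem~1 of \cite{XW} asserts equality for $W=\Id$ and all $K,\Sigma_i,\mu,d$.

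The substitution $X\mapsto W^{1/2}X$ changes $(K,\Sigma_i,W)$ into $(W^{1/2}KW^{1/2},W^{1/2}\Sigma_iW^{1/2},\Id)$ and preserves both $R_\mu$ and $R^{BT}_\mu$. Hence \emph{every weighted trace instance is an instance of the problem in \cite{XW}}. Call the noises \emph{proportional} if the $\Sigma_i$ are scalar multiples of one matrix. The substitution preserves this property too.

\begin{theorem}\label{thm:1}
Fix $\Sigma_1,\dots,\Sigma_L$.
\begin{enumerate}
\item If the noises are proportional and $\mu=(1,\dots,1)$, then $R_\mu=R^{BT}_\mu$ for every $K$ and every covariance or weighted trace constraint.
\item If they are not proportional, there are instances $(K_P,W_P,d)$ such that, for every $\mu$, as $P\to\infty$,
\[
R_\mu=O(1)\qquad\text{and}\qquad R_\mu^{BT}\ge\frac{\mu_L}2\log P-O(1).
\]
\item If $m\ge2$ and $L\ge2$, then, proportional or not, there are $\mu,K,W,d$ with $R_\mu<R_\mu^{BT}$.
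\end{enumerate}
Parts 2 and 3 also hold with suitable covariance constraints.
\end{theorem}

Thus the theorem of \cite{XW} fails already for $m=L=2$, and even for $\Sigma_1=\Sigma_2$. Together with the scalar result \cite{Oohama,PTR}, Theorem~\ref{thm:1} gives the following classification.

\begin{corollary}
For given noise covariances, the Berger--Tung formula yields the minimum sum rate for all $K$ and all constraints if and only if the noises are proportional. It yields all supporting hyperplanes for all $K$ and all constraints if and only if $m=1$ or $L=1$.
\end{corollary}

To state the replacement formula, assume $L\ge2$.

\begin{definition}
A \emph{$\kappa$-representation} of the observations consists of invertible matrices $H_i$ and independent Gaussian vectors $V\sim\mathcal N(0,K_V)$ and $\tilde N_i\sim\mathcal N(0,\Gamma_i)$ such that
\[
\tilde Y_i:=H_iY_i=V+\tilde N_i,\qquad \Id\preceq\Gamma_i\preceq\kappa\Id .
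\]
\end{definition}

If $\Sigma_0\preceq\Sigma_i\preceq\kappa\Sigma_0$ for all $i$, we can take $H_i=\Sigma_0^{-1/2}$ and $V=\Sigma_0^{-1/2}X$. So there is always a representation in which $\kappa$ depends only on the noise.

For $L=2$ there is always one with $\kappa=1$. Indeed, pass to canonical coordinates, in which $Y_1$ and $Y_2$ are white with cross-covariance $\diag(\varrho_j)$, $0<\varrho_j<1$. Divide the $j$th coordinate of each by $\sqrt{1-\varrho_j}$. The result has the required joint law with $\Gamma_i=\Id$ and $K_V=\diag(\varrho_j/(1-\varrho_j))$, and $V$ can be defined on an enlarged probability space.

Given a representation and $D\succ\Omega$, define
\begin{gather*}
A_i=(D-\Omega)^{-1/2}\Omega S_iH_i^{-1},\qquad A=\sum_iA_i,\qquad
\Theta_i=\Id+A_i\Gamma_iA_i^T,\qquad \Theta=\sum_i\Theta_i,\\
r_i=\frac12\log|\Theta_i|\quad(1\le i\le L),\qquad
r_0=\frac12\log\frac{|\Theta+AK_VA^T|}{|\Theta|},\\
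\mathcal P(D)=\Big\{(R_1,\dots,R_L):\ R_i\ge r_i\ \text{for all } i,\quad \sum_iR_i\ge r_0+\sum_{i=1}^Lr_i\Big\}.
\end{gather*}

\begin{theorem}\label{thm:2}
For every $\kappa$-representation and every $D\succ\Omega$,
\[
\mathcal P(D)+m\big(6+\log(L\kappa)\big)\mathbf 1\ \subseteq\ \mathcal R(D)\ \subseteq\ \mathcal P(D)-\frac m2\,\mathbf 1,
\]
where $\mathbf 1=(1,\dots,1)$. The same inclusions hold for $\mathcal R(W,d)$, with $\mathcal P(D)$ replaced by the closure of the union of $\mathcal P(D)$ over $D\succ\Omega$, $\tr(WD)\le d$. For $L=2$, the two bounds differ by less than $8m$ nats per encoder, for all $K,\Sigma_1,\Sigma_2$ and all constraints.
\end{theorem}

The last result concerns $L=3$. Let $X=(X_1,X_2)^T$ and $K=P\Id$, and let the encoders observe
\begin{equation}\label{eq:three}
(X_1+n_1,\ X_2+\sqrt P\xi_1),\qquad (X_2+n_2,\ X_1+\sqrt P\xi_2),\qquad (X_1+X_2+n_3,\ X_1+\sqrt P\xi_3),
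\end{equation}
where the $n_i$ and $\xi_i$ are independent standard normals. Each pair is an invertible linear image of a vector $X+N_i$, so this is an instance of our model. For $c\notin\{0,1\}$ put $w=(1,c)^T$, $W=ww^T+\Id/P$ and $d=13+2c^2$. Let $R(P)$ be the minimum sum rate.

\begin{theorem}\label{thm:3}
The quantity $\liminf_{P\to\infty}R(P)/(\frac12\log P)$ equals $3/2$ if $c$ is irrational, and is strictly larger than $3/2$ if $c$ is rational.
\end{theorem}

Consider any formula obtained from finitely many logarithms of rational functions of $(c,P)$ by fixed linear combinations, maxima and minima. Its slope in $\log P$ is the same for all but finitely many $c$. By Theorem~\ref{thm:3}, no such formula approximates the three-terminal sum rate to within a universal constant.

\section{Mathematical Preliminaries}

\begin{lemma}\label{lem:var}
If $C\succ0$, then $w^TCw\ge2w^Tu-u^TC^{-1}u$ for all vectors $w,u$.
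\end{lemma}
This is the expansion of $(Cw-u)^TC^{-1}(Cw-u)\ge0$.

\begin{lemma}\label{lem:ent}
Let $J$ take values in $\mathbb Z^k$, and let $\eta\in\mathbb R^k$ be a function of $O$. Then
\[
H(J|O)\le\frac12\log\Big|2\pi e\Big(\E[(J-\eta)(J-\eta)^T]+\frac1{12}\Id\Big)\Big|.
\]
\end{lemma}
To see this, add to $J$ an independent vector uniform on $[-\frac12,\frac12)^k$, subtract $\eta$, and use the Gaussian maximum entropy bound. In particular, an integer sequence of length $n$ that can be estimated from $O$ with bounded mean square error per letter has $H(J|O)=O(n)$.

\begin{definition}
The \emph{randomized rounding} of $x\in\mathbb R^k$ is $\rnd x=\lfloor x+\upsilon\rfloor$, where $\upsilon$ is a fresh uniform vector on $[0,1)^k$.
\end{definition}

Given all variables generated earlier, the error $\rnd x-x$ has mean zero and covariance at most $\Id/4$. Rounding errors are therefore uncorrelated with each other and with the observations. The decoder never needs $\upsilon$. Each encoder can draw its private randomness from one source sample reserved for it. The $L$ reserved samples have a vanishing effect on $D_n$, so the codes remain deterministic.

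The next lemma is the K\"orner--Marton method \cite{KM} over the integers. It is proved in the Appendix.

\begin{lemma}\label{lem:hash}
Let each encoder $i$ in a set $\mathcal A$ form, letter by letter, a vector $\lambda_i\in\mathbb Z^k$ with finite second moment. Suppose the decoder already recovers the sequence of a discrete per-letter variable $O$ with vanishing error probability. With any additional rate above $h$ at each encoder in $\mathcal A$, it can also recover any finite family of integer combinations $J=\sum_{i\in\mathcal A}c_i\lambda_i$ that each satisfy $H(J|O)\le h$.

If $O'$ lists all the recovered variables, then for every $\epsilon>0$ and large $n$ we have $D_n\preceq\E\cov(X|O')+\epsilon\Id$.
\end{lemma}

\begin{lemma}[Wu, Shamai and Verd\'u {\cite[Theorem~14]{WSV}}]\label{lem:dil}
For nonzero integers $p,q$ there is a constant $\tau\ge0$, depending only on $p$ and $q$, such that all independent discrete $U,U'$ of finite entropy in an abelian group satisfy
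\[
H(pU+qU')\le H(U+U')+\tau\big(2H(U+U')-H(U)-H(U')\big).
\]
\end{lemma}

\section{Properties of $R^{BT}_\mu$}

We prove parts 2 and 3 of Theorem~\ref{thm:1} for weighted trace constraints. The covariance versions follow at once. Take a nearly optimal code for $(W,d)$ and let $D$ be its error matrix. That code meets the constraint $D$, and every Gaussian scheme that meets $D$ also meets $(W,d)$.

\subsection{An Unbounded Gap for Non-Proportional Noises}

The idea, due to \cite{KP}, is to compute a sum in which a large common component cancels.

Some $S^{-1}S_j$ is not a scalar matrix, so there is a vector $u$ for which $S_ju$ is not a multiple of $Su$. Choose a unit vector $v$ with
\[
v^TSu=0,\qquad a:=v^TS_ju\ne0 .
\]
For example, if $S_1=\diag(2,1)$ and $S_2=\diag(1,2)$, take $u=(1,1)^T$ and $v=(1,-1)^T/\sqrt2$. Define
\begin{gather*}
\Pi=\Id-vv^T,\qquad K_P=\Pi+Pvv^T,\qquad w=(\Pi+S)u,\qquad d_0=w^Tu,\\
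\epsilon=\frac{a^2}{12\,v^TS_jv},\qquad W_P=ww^T+\frac{\epsilon}{\tr K_P}\Id,\qquad d=d_0+2\epsilon .
\end{gather*}

\emph{The optimal rates are bounded.} Fix $\delta>0$ with $L\delta^2/4<\epsilon$. Encoder $i$ forms $\lambda_i=\rnd{u^TS_iY_i/\delta}$, with rounding error $e_i$. Their sum $J=\sum_i\lambda_i$ satisfies
\[
\delta J=u^TSX+\sum_iu^TS_iN_i+\delta\sum_ie_i .
\]
Since $u^TSv=0$, the second moment of $J$ is bounded independently of $P$. By Lemmas~\ref{lem:ent} and~\ref{lem:hash}, the decoder recovers $J$ with rates that are bounded independently of $P$. Moreover,
\[
\E(w^TX-\delta J)^2=\E\Big(u^T\Pi X-\sum_iu^TS_iN_i-\delta\sum_ie_i\Big)^2\le d_0+\frac{L\delta^2}4<d_0+\epsilon .
\]
The second term of $W_P$ contributes at most $\epsilon$, because $D_n\preceq K_P$. So the constraint is met and $R_\mu=O(1)$.

\emph{The Gaussian rates are not.} Let $(B_i)$ be feasible. Lemma~\ref{lem:var} gives
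\[
d\ge w^TC_1w\ge d_0+\sum_iu^T(S_i-B_i)u-\frac{(v^Tu)^2}P .
\]
For large $P$ this yields $u^T(S_j-B_j)u\le3\epsilon$. By the Cauchy--Schwarz inequality for the form $S_j-B_j$,
\[
|v^T(S_j-B_j)u|^2\le3\epsilon\,v^TS_jv=a^2/4 .
\]
Hence $|v^TB_ju|\ge|a|/2$. The Cauchy--Schwarz inequality for $B_j$ now gives
\begin{equation}\label{eq:b}
v^TB_jv\ge b:=\frac{a^2}{4\,u^TS_ju}>0 .
\end{equation}
Therefore
\[
\sum_i\mu_i\rho_i\ge\frac{\mu_L}2\log\frac{|K_P|}{|C_1|}\ge\frac{\mu_L}2\log(1+Pv^TB_jv)\ge\frac{\mu_L}2\log(1+Pb).
\]
This proves part 2.

\begin{remark}
Time sharing does not remove this gap. The proof of \eqref{eq:b} applies to the time average of $B_j$. On $0\le x\le x_0:=v^TS_jv$ we have $\log(1+Px)\ge(x/x_0)\log(1+Px_0)$, so the average rate still grows like $\log P$.
\end{remark}

\subsection{Loss of Convexity for Arbitrary Noises}

First let $L=2$, and allow the rank-one weight $ww^T$. Encoder 2 will be cheap. One linear function of $Y_2$ serves to estimate $w^TX$, while a different one helps to decompress the message of encoder 1. It then pays to use encoder 1 only part of the time, and to send the second function only during that time.

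As $m\ge2$, we can choose $K$ so that $K^{-1}+S_2$ is not a multiple of $S_1$. Put $\bar C=(K^{-1}+S_2)^{-1}$. Choose $z$ that is not an eigenvector of $\bar CS_1$, and set
\[
w=\bar C^{-1}z,\qquad z'=\Omega w,\qquad \bar d=w^T\bar Cw,\qquad \sigma^2=\bar d-w^T\Omega w>0 .
\]
Then $z$ and $z'$ are linearly independent, since $\Omega^{-1}z=w+S_1z$ is not a multiple of $w$. For a Gaussian scheme, write
\[
Q=S_2-B_2,\qquad x=w^TC_2w-\bar d,\qquad y=w^T(C_2^{-1}+S_1)^{-1}w-w^T\Omega w .
\]
Lemma~\ref{lem:var} gives $x\ge z^TQz$ and $y\ge z'^TQz'$. Extend $z,z'$ to a basis, and apply Hadamard's inequality together with $Q\preceq S_2$. We obtain $|Q|=O(xy)$, and so
\begin{equation}\label{eq:rho2}
\rho_2\ge-\tfrac12\log(xy)-O(1).
\end{equation}
Given $U_2$, the variable $\E[w^TX|Y_1,U_2]$ is Gaussian with variance $s=\sigma^2+x-y\le w^TKw$. Since $\rho_1=I(Y_1;U_1|U_2)$, the scalar Gaussian rate--distortion function gives
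\begin{equation}\label{eq:wz}
w^TC_1w\ge\bar d+x-s(1-e^{-2\rho_1}).
\end{equation}
For given $B_2$ and $\rho_1$, equality is attained by quantizing the appropriate linear function of $Y_1$.

Take $\mu=(1,\epsilon^3)$ with $\epsilon\to0$, and consider two Gaussian schemes.
\begin{itemize}
\item Encoder 1 is silent, and encoder 2 describes the scalar $\E[w^TX|Y_2]$ with error $\epsilon^3$. The distortion is $\bar d+\epsilon^3$, and $\rho_2=\frac32\log(1/\epsilon)+O(1)$.
\item Take $Q=\epsilon^3S_2$ and $\rho_1=\epsilon$, with equality in \eqref{eq:wz}. Then $x,y=O(\epsilon^3)$, the distortion is $\bar d-2\sigma^2\epsilon+O(\epsilon^2)$, and $\rho_2=O(\log(1/\epsilon))$.
\end{itemize}
Use the second scheme for a fraction $\epsilon$ of the time and the first for the rest. Let $d=\bar d-\Delta$ be the resulting distortion plus $\epsilon^3$. Then $\Delta=2\sigma^2\epsilon^2+O(\epsilon^3)$, and
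\begin{equation}\label{eq:ts}
R_\mu\le\frac{\Delta}{2\sigma^2}+\frac32\epsilon^3\log\frac1\epsilon+O(\epsilon^3).
\end{equation}

Now take any single Gaussian scheme with $w^TC_1w\le d$. If $\rho_1>2\epsilon^2$, its cost already exceeds \eqref{eq:ts}, so assume $\rho_1\le2\epsilon^2$. By \eqref{eq:wz}, $\Delta+x\le2s\rho_1$, and thus $x=O(\epsilon^2)$. Convexity of $1/s$ gives
\[
\rho_1\ge\frac{\Delta+x}{2\sigma^2}\Big(1-\frac{x-y}{\sigma^2}\Big)\ge\frac\Delta{2\sigma^2}+c_0(x+\epsilon^2y)
\]
for small $\epsilon$, with a constant $c_0>0$. Add $\epsilon^3$ times \eqref{eq:rho2}, and minimize over $x$ and $y$ using
\[
\min_{t>0}\Big(\beta t-\frac{\epsilon^3}2\log t\Big)=\frac{\epsilon^3}2\Big(1+\log\frac{2\beta}{\epsilon^3}\Big)
\]
with $\beta=c_0$ and $\beta=c_0\epsilon^2$. The result is
\[
\rho_1+\epsilon^3\rho_2\ge\frac\Delta{2\sigma^2}+2\epsilon^3\log\frac1\epsilon-O(\epsilon^3).
\]
Comparison with \eqref{eq:ts} shows that $R_\mu<R^{BT}_\mu$ for small $\epsilon$. Fix such an $\epsilon$, and call this value of $R_\mu$ by the name $R^*$.

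It remains to allow general $L$ and to make the weight positive definite. Apply the construction to the last two encoders, and for $k=1,2,\dots$ take
\[
\mu=(k,\dots,k,1,\epsilon^3),\qquad W=ww^T+\Id/k,\qquad d_k=d+\tr K/k .
\]
Silencing the other encoders shows that $R_\mu\le R^*$. Suppose that $R_\mu^{BT}\le R^*$ for every $k$. By \eqref{eq:rho}, the minimizers have $B_i\to0$ for $i\le L-2$, and the determinants $|S_i-B_i|$ stay bounded away from zero. A subsequential limit is then a two-terminal Gaussian scheme with $w^TC_1w\le d$ and cost at most $R^*$. This is a contradiction, and part 3 is proved.

\begin{remark}
One invalid step in the arXiv version of \cite{XW} is in its Section IV-B. There, $V^T\Psi V\succ0$ is taken to imply that the columns of $V$ lie in the image of $\Psi\succeq0$. The $2\times2$ all-ones matrix $\Psi$ and $V=(1,0)^T$ show that it does not.
\end{remark}

\section{Converse}

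\subsection{Sum Rate for Proportional Noises}

The two inequalities below are known \cite[Theorem~1]{EU}. We include a short proof by the linear estimation argument of Wang, Chen and Wu \cite{WCW}.

\begin{lemma}\label{lem:outer}
For every code there are matrices $0\preceq B_i\prec S_i$ such that
\begin{align}
\sum_iR_i&\ge\frac12\log\frac{|K|}{|D_n|}+\sum_i\frac12\log\frac{|S_i|}{|S_i-B_i|},\label{eq:o1}\\
0&\preceq D_n^{-1}-K^{-1}\preceq\sum_iB_i.\label{eq:o2}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $E_i=\frac1n\sum_t\E\cov(Y_i(t)|X^n,M_i)$, so that $0\prec E_i\preceq\Sigma_i$. Set $B_i=S_i-S_iE_iS_i$. The messages are independent given $X^n$, so
\[
n\sum_iR_i\ge I(X^n;M)+\sum_iI(Y_i^n;M_i|X^n).
\]
The maximum entropy bound and the concavity of $\log|\cdot|$ give \eqref{eq:o1}.

The vector $\Xi=X-\Omega\sum_iS_iY_i$ has covariance $\Omega$ and is independent of the observations. By conditional independence, the time-averaged minimum error matrix for estimating $\Xi(t)$ from $(X^n,M)$ is $\Omega(\sum_iS_iE_iS_i)\Omega$. The estimator $\Omega D_n^{-1}(X(t)-\hat X(t))$ has time-averaged error matrix $\Omega-\Omega D_n^{-1}\Omega$. Hence $S-\sum_iB_i\preceq\Omega^{-1}-D_n^{-1}$. Together with $D_n\preceq K$, this is \eqref{eq:o2}.
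\end{IEEEproof}

Suppose now that the noises are proportional. Change coordinates so that $S_i=s_i\Id$, and then rotate so that $D_n^{-1}-K^{-1}=\diag(t_j)$. Let $b_{ij}$ be the $j$th diagonal entry of $B_i$. By \eqref{eq:o2}, $0\le t_j\le\sum_ib_{ij}$. Choose $0\le b'_{ij}\le b_{ij}$ with $\sum_ib'_{ij}=t_j$, and put $B'_i=\diag(b'_{i1},\dots,b'_{im})$. Hadamard's inequality gives
\[
|S_i-B_i|\le\prod_j(s_i-b_{ij})\le|S_i-B'_i| .
\]
The Gaussian scheme $(B'_i)$ has error matrix exactly $D_n$. Its sum rate is at most the right side of \eqref{eq:o1}. So every code is matched by a Gaussian scheme with the same error matrix and no larger sum rate. This proves part 1 and completes the proof of Theorem~\ref{thm:1}.

\subsection{Outer Bound in Theorem \ref{thm:2}}

Let
\begin{equation}\label{eq:Z}
Z=\sum_iA_i\tilde Y_i=(D-\Omega)^{-1/2}\,\E[X|Y_1,\dots,Y_L].
\end{equation}
By orthogonality, $D_n\preceq D$ holds if and only if the error matrix of $\hat Z(t)=\E[Z(t)|M]$ is at most $\Id$.

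Let $G^n$ be an independent i.i.d.\ $\mathcal N(0,\Id)$ sequence, and let $O_i=(V^n,(\tilde N_j^n)_{j\ne i})$. Then
\begin{align*}
nr_i&=I(\tilde N_i^n;Z^n+G^n|O_i)\\
&\le H(M|O_i)+h(Z^n+G^n|M,O_i)-h(G^n)\\
&\le H(M_i|V^n)+h(Z^n-\hat Z^n+G^n)-h(G^n)\\
&\le H(M_i|V^n)+\frac{nm}2\log2 .
\end{align*}
The vector $Z+\sqrt LG$ equals $AV$ plus an independent noise of covariance $\Theta$. In the same way,
\begin{align*}
nr_0&=I(V^n;Z^n+\sqrt LG^n)\\
&\le I(V^n;M)+h(Z^n-\hat Z^n+\sqrt LG^n)-h(\sqrt LG^n)\\
&\le I(V^n;M)+\frac{nm}2\log\Big(1+\frac1L\Big).
\end{align*}
We have $nR_i\ge H(M_i|V^n)$ and $n\sum_iR_i\ge I(V^n;M)+\sum_iH(M_i|V^n)$. Since $L\log2+\log(1+1/L)\le L$ for $L\ge2$, the tuple $(R_i+m/2)_i$ lies in $\mathcal P(D)$.

\subsection{Lower Bounds in Theorem \ref{thm:3}}

Here $O(\cdot)$ may depend on $c$, but not on $P$ or $n$. Put $\ell=\frac12\log P$ and $\Lambda_j=\lfloor X_j^n\rfloor$. Let $F$ consist of the three noise sequences $n_i$, the second components of the observations \eqref{eq:three}, and the fractional parts of $X_1^n$ and $X_2^n$.

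Given $F$, the vectors $\Lambda_1$ and $\Lambda_2$ are independent, and $M_1,M_2,M_3$ are functions of $\Lambda_1,\Lambda_2,\Lambda_1+\Lambda_2$, respectively. Given the second components, $X_1$ and $X_2$ have variances $P/3$ and $P/2$. A fractional part has nonpositive differential entropy. Hence
\[
H(\Lambda_j|F)\ge n(\ell-O(1)),\qquad H(\Lambda_1+\Lambda_2|F)\le n(\ell+O(1)),
\]
where the upper bound comes from Lemma~\ref{lem:ent}.

By the distortion constraint, $\Lambda_1+c\Lambda_2$ can be estimated from $M$ with bounded error per letter. Since $c\notin\{0,1\}$, Lemma~\ref{lem:ent} gives
\begin{equation}\label{eq:cut}
H(\Lambda_1,\Lambda_2|M,\Lambda,F)=O(n)\qquad\text{for each }\Lambda\in\{\Lambda_1,\Lambda_2,\Lambda_1+\Lambda_2\}.
\end{equation}
For each such $\Lambda$, one message is a function of $(\Lambda,F)$, and $H(\Lambda_1,\Lambda_2|\Lambda,F)\ge n(\ell-O(1))$. The other two messages must carry this entropy, so
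\begin{equation}\label{eq:pair}
R_i+R_j\ge\ell-O(1)\qquad(i\ne j).
\end{equation}
Summing over the three pairs gives $R(P)\ge\frac32\ell-O(1)$.

Now let $c=p/q$ be rational. Given $F'=(F,M_1,M_2)$, the vectors $\Lambda_1$ and $\Lambda_2$ are still independent, and
\[
\eta:=H(\Lambda_1|F')+H(\Lambda_2|F')\ge n(2\ell-R_1-R_2-O(1)).
\]
As $M_3$ is a function of $(\Lambda_1+\Lambda_2,F)$, equation \eqref{eq:cut} gives $H(\Lambda_1+\Lambda_2|F')\ge\eta-O(n)$. Lemma~\ref{lem:ent} gives $H(q\Lambda_1+p\Lambda_2|F')\le nR_3+O(n)$.

Apply Lemma~\ref{lem:dil}, conditionally on $F'$, with $U=q\Lambda_1$ and $U'=p\Lambda_2$. Since $pU+qU'=pq(\Lambda_1+\Lambda_2)$, we obtain
\[
\eta\le(1+2\tau)nR_3-\tau\eta+O(n).
\]
Put $\beta=(1+\tau)/(1+2\tau)\in(\frac12,1]$. Then $R_3\ge\beta(2\ell-R_1-R_2)-O(1)$, and by \eqref{eq:pair},
\[
R_1+R_2+R_3\ge2\beta\ell+(1-\beta)(R_1+R_2)-O(1)\ge(1+\beta)\ell-O(1).
\]
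Since $1+\beta>3/2$, this settles the rational case.

\section{Achievability}

\subsection{Inner Bound in Theorem \ref{thm:2}}

The term $A_i\tilde Y_i$ of \eqref{eq:Z} may be much larger than what encoder $i$ can describe at rate $r_i$. We rewrite $Z$ as a sum of terms of the right sizes plus an integer part that is nearly common to all encoders. Encoder $i$ computes, with $\delta=\sqrt{2/L}$,
\begin{align*}
\lambda_i&=\rnd{\tilde Y_i}=\tilde Y_i+e_i,&
\nu_i&=\rnd{\Theta^{-1/2}A\lambda_i}=\Theta^{-1/2}A\lambda_i+e_i',\\
F_i&=-A_ie_i-\Theta_i\Theta^{-1/2}e_i',&
\omega_i&=\rnd{F_i/\delta}=F_i/\delta+e''_i .
\end{align*}
The matrices $A_i-\Theta_i\Theta^{-1}A$ sum to zero. Substitution therefore gives the identity
\begin{equation}\label{eq:id}
Z=\sum_i(A_i-\Theta_i\Theta^{-1}A)(\lambda_i-\lambda_1)+\sum_i\Theta_i\Theta^{-1/2}\nu_i+\sum_iF_i .
\end{equation}
Fix an index $j$. The decoder recovers four groups of integers by Lemma~\ref{lem:hash}, and we bound their entropies by Lemma~\ref{lem:ent}. Write $\alpha=2\pi e$.

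\begin{enumerate}
\item \emph{All $\lambda_i-\lambda_1$.} We have $\lambda_i-\lambda_1=\tilde N_i-\tilde N_1+e_i-e_1$, with second moment matrix at most $(2\kappa+\frac12)\Id$. The cost for each encoder is at most $\frac m2\log(31\alpha\kappa/12)$.

\item \emph{All $\nu_i-\nu_1$.} The estimate $\Theta^{-1/2}A(\lambda_i-\lambda_1)$ is now available, and its error is $e'_i-e'_1$. The cost for each encoder is at most $\frac m2\log(7\alpha/12)$.

\item \emph{The vector $\nu_j$, sent by encoder $j$ alone.} Since $AA^T\preceq L\sum_iA_iA_i^T\preceq L\Theta$,
\[
\E[\nu_j\nu_j^T]+\tfrac1{12}\Id\preceq\Theta^{-1/2}AK_VA^T\Theta^{-1/2}+\big(L\kappa+\tfrac L4+\tfrac13\big)\Id .
\]
The cost is at most $r_0+\frac m2\log(17\alpha L\kappa/12)$.

\item \emph{Each $\omega_i$, sent by encoder $i$.} Since $A_iA_i^T\preceq\Theta_i$ and $\Theta_i\Theta^{-1}\Theta_i\preceq\Theta_i$, we have $\E[F_iF_i^T]\preceq\Theta_i/2$. Hence
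\[
\E[\omega_i\omega_i^T]+\tfrac1{12}\Id\preceq\tfrac L4\Theta_i+\tfrac13\Id\preceq\tfrac{5L}{12}\Theta_i .
\]
The cost is at most $r_i+\frac m2\log(5\alpha L/12)$.
\end{enumerate}

The decoder now knows the first two sums in \eqref{eq:id}, and it replaces each $F_i$ by $\delta\omega_i$. The error is $\delta\sum_ie''_i$, whose covariance is at most $L\delta^2\Id/4=\Id/2$. By \eqref{eq:Z} and Lemma~\ref{lem:hash}, the constraint $D$ is met.

The four overheads add up to
\[
\frac m2\log\Big(\alpha^4\,\frac{31\cdot7\cdot17\cdot5}{12^4}\,L^2\kappa^2\Big)<m\big(6+\log(L\kappa)\big).
\]
Apart from this overhead, encoder $i$ uses rate $r_i$, and encoder $j$ uses $r_0$ in addition. These $L$ rate tuples are the vertices of $\mathcal P(D)$, so time sharing over $j$ gives the inner bound.

Finally, $\mathcal R(W,d)$ is the closure of the union of $\mathcal R(D)$ over $D\succ\Omega$ with $\tr(WD)\le d$. For $L=2$ and $\kappa=1$, the total gap is $m(6.5+\log2)<8m$. Theorem~\ref{thm:2} is proved.

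\subsection{Upper Bound in Theorem \ref{thm:3}}

Let $c$ be irrational. Then so is $\gamma=c/(c-1)$. Write $\|\cdot\|$ for the distance to the nearest integer. Let $N$ be the denominator of a continued fraction convergent of $\gamma$. By the best approximation property \cite{Khinchin},
\begin{equation}\label{eq:cf}
\|q\gamma\|\ge\frac1{2N}\qquad\text{for all integers }0<|q|<N .
\end{equation}
Take $P=N^4$. The three encoders form
\[
\lambda_1=\lfloor X_1+n_1\rfloor,\qquad\lambda_2=\lfloor c(X_2+n_2)\rfloor,\qquad\lambda_3=\lfloor\gamma(X_1+X_2+n_3)\rfloor,
\]
and each sends its integer modulo $N$, at rate $\log N$. The decoder learns the residues of $J=\lambda_1+\lambda_2$ and $J'=\lambda_3+\lambda_2$. Because $\gamma+c=\gamma c$, both $X_1$ and $X_2$ cancel in $\zeta=J'-\gamma J$, so $\E\zeta^2=O(1)$.

We claim that $H(J\,|\,J\bmod N,\ J'\bmod N)=O(1)$. The integers $\lfloor\zeta\rfloor$ and $\lfloor J/N^2\rfloor$ have bounded second moments, and hence bounded entropies. Fix their values and the two residues. Any two remaining values of $J$ differ by $qN$ with $0<|q|<N$. The corresponding values of $J'$ are congruent modulo $N$, and those of $\zeta$ differ by less than one, so $\|q\gamma\|<1/N$.

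Thus the points $\gamma J/N$, taken modulo 1, lie within $1/N$ of any one of them. By \eqref{eq:cf} they are at least $1/(2N)$ apart. There are at most five of them, and the claim follows.

By Lemma~\ref{lem:hash}, encoders 1 and 2 can deliver $J$ with $O(1)$ additional rate. The distortion constraint is met, since
\[
\E(w^TX-J)^2+\frac{\tr K}P\le\big(2+\sqrt{1+c^2}\big)^2+2<d .
\]
Hence $R(P)\le3\log N+O(1)=\frac32\cdot\frac12\log P+O(1)$ along an unbounded sequence of values of $P$. With Section V-C, this proves Theorem~\ref{thm:3}.

\section{Conclusion}

The Gaussian Berger--Tung formula gives the sum rate of the vector Gaussian CEO problem, for all sources and constraints, precisely when the noises are proportional. With at least two dimensions and two terminals, no choice of noises makes it give the whole region in that generality. Integer hashing repairs the formula up to a constant gap, which for two terminals depends on the dimension alone.

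We have not determined the exact region. Even for two terminals, that problem contains the reconstruction of a difference of correlated Gaussian sources \cite{KP,Wagner,YX} as a limiting case. We also do not know whether time sharing among Gaussian schemes attains the whole region when the noises are proportional. The example in Section IV-B shows only that time sharing is necessary.

\appendix[Proof of Lemma \ref{lem:hash}]

Fix $\epsilon>0$ and one combination $J$. Let $\mathcal T(o^n)$ be the set of sequences in $\mathbb Z^{kn}$ that have conditional probability at least $e^{-n(h+\epsilon)}$ given $O^n=o^n$, and whose entries are at most $n$ in absolute value. Then $|\mathcal T(o^n)|\le e^{n(h+\epsilon)}$. The law of large numbers and Chebyshev's inequality give $\Pr\{J^n\in\mathcal T(O^n)\}\to1$.

Choose a prime $p$ between $e^{n(h+2\epsilon)}$ and $4e^{n(h+2\epsilon)}$, and draw $g$ uniformly from $\mathbb F_p^{kn}$. Encoder $i$ sends $g^T\lambda_i^n\bmod p$. By linearity, the decoder obtains $g^TJ^n\bmod p$, and it looks for the element of $\mathcal T(O^n)$ with this value. For large $n$ we have $p>2n$, so distinct elements of $\mathcal T(O^n)$ remain distinct modulo $p$. Each wrong element therefore matches with probability $1/p$, and some wrong element matches with probability at most $e^{-n\epsilon}$. A union bound covers the finitely many combinations, and a good $g$ can then be fixed.

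For the last assertion, choose a bounded function $f$ with $\E|f(O')-\E[X|O']|^2\le\epsilon/2$, and apply it to the decoded values letter by letter. With correct decoding, its error matrix would be at most $\E\cov(X|O')+\frac\epsilon2\Id$. Since $f$ is bounded and $X$ has a finite second moment, decoding errors of vanishing probability change this matrix by $o(1)$. The conditional mean given $M$ does at least as well. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{CEO} T.~Berger, Z.~Zhang, and H.~Viswanathan, ``The CEO problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~3, pp.~887--902, 1996.

\bibitem{Oohama} Y.~Oohama, ``Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~7, pp.~2577--2593, 2005.

\bibitem{PTR} V.~Prabhakaran, D.~Tse, and K.~Ramchandran, ``Rate region of the quadratic Gaussian CEO problem,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2004, p.~119.

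\bibitem{TV} S.~Tavildar and P.~Viswanath, ``On the sum-rate of the vector Gaussian CEO problem,'' in \emph{Proc. 39th Asilomar Conf. Signals, Syst. Comput.}, 2005, pp.~3--7.

\bibitem{WC13} J.~Wang and J.~Chen, ``Vector Gaussian two-terminal source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~6, 2013.

\bibitem{WC14} J.~Wang and J.~Chen, ``Vector Gaussian multiterminal source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~9, pp.~5533--5552, 2014.

\bibitem{EU} E.~Ekrem and S.~Ulukus, ``An outer bound for the vector Gaussian CEO problem,'' arXiv:1202.0536.

\bibitem{UAZ} Y.~Ugur, I.~E.~Aguerri, and A.~Zaidi, ``Vector Gaussian CEO problem under logarithmic loss and applications,'' arXiv:1811.03933.

\bibitem{XW} Y.~Xu and Q.~Wang, ``Rate region of the vector Gaussian CEO problem with the trace distortion constraint,'' arXiv:1401.6258.

\bibitem{KP} D.~Krithivasan and S.~S.~Pradhan, ``Lattices for distributed source coding: Jointly Gaussian sources and reconstruction of a linear function,'' arXiv:0707.3461.

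\bibitem{KM} J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~2, pp.~219--221, 1979.

\bibitem{Wagner} A.~B.~Wagner, ``On distributed compression of linear functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~1, 2011.

\bibitem{MT} M.~A.~Maddah-Ali and D.~Tse, ``Interference neutralization in distributed lossy source coding,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2010.

\bibitem{YX} Y.~Yang and Z.~Xiong, ``Distributed compression of linear functions: Partial sum-rate tightness and gap to optimal sum-rate,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{EO} R.~Etkin and E.~Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.

\bibitem{Sun} H.~Sun, ``Capacity of generic symmetric distributed linear computation: The geometry of relations,'' arXiv:2611.09636.

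\bibitem{WSV} Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, pp.~256--279, 2015.

\bibitem{WCW} J.~Wang, J.~Chen, and X.~Wu, ``On the sum rate of Gaussian multiterminal source coding: New proofs and results,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~8, pp.~3946--3960, 2010.

\bibitem{Khinchin} A.~Ya.~Khinchin, \emph{Continued Fractions}. Univ. of Chicago Press, 1964.

\end{thebibliography}
\end{document}
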